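\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath,times}
\usepackage[a4paper,margin=2.5cm]{geometry}

\def\RR{\mathbb R}
\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\eps{\varepsilon}
\def\St{\mathcal S}
\def\DD{\mathcal D}
\def\one{\mathbf 1}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A short proof of the two-sided estimate for the Gaussian noise stability deficit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The noise stability of a set $A\subset\RR^n$ is the probability that it contains both of two correlated standard Gaussian vectors. By a theorem of Borell, it is at most that of a half-space $H$ of the same measure. Eldan bounded the difference from both sides, up to a logarithm and uniformly in the dimension, in terms of the barycenters of $A$ and $H$.

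We give a short, self-contained proof of Eldan's estimate, including its version for $q$-stability. At small correlation, the estimate follows from a second order Taylor expansion around $H$. Borell's inequality then carries it to all correlations. The same argument yields the optimal power of the logarithm, and a two-sided estimate with no logarithm which was conjectured by Eldan.
\end{abstract}

\section{Introduction}

This note concerns the quantitative form of Borell's theorem on \emph{Gaussian noise stability}. Let $\gamma$ be the standard Gaussian measure on $\RR^n$ and let $Y$ have law $\gamma$. For $0\le\rho<1$, $q>1$ and a measurable set $A\subset\RR^n$, put
$$
T_\rho h(x)=\EE\, h\bigl(\sqrt\rho\,x+\sqrt{1-\rho}\,Y\bigr),\qquad
\St^q_\rho(A)=\int (T_\rho\one_A)^q\,d\gamma .
$$
The second quantity is the \emph{$q$-stability} of $A$. For $q=2$ it is the usual noise stability, the probability that two $\rho$-correlated standard Gaussian vectors both fall in $A$. Among sets of a given measure it is largest for half-spaces \cite{Bor}.

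A \emph{robustness} estimate says that a set which nearly attains this maximum is nearly a half-space. The first one is due to Mossel and Neeman \cite{MN}. Eldan \cite{El} then found a two-sided estimate in terms of barycenters, which is tight up to a logarithm. For the Gaussian isoperimetric inequality, which is the limit $\rho\to1$, the logarithm was removed by Barchiesi, Brancolini and Julin \cite{BBJ}. Heilman \cite{He} adapted their variational method to noise stability. For $q=2$ and sets whose barycenter is bounded away from the origin, he proved a modified form of a logarithm-free estimate conjectured in \cite{El}. For sets of measure $1/2$ he obtained the conjectured comparison itself, with a weaker dependence on $\rho$. Recently Jones \cite{Jo} derived a qualitative robustness statement by compactness from a regularity lemma for Gaussian polynomials.

Our aim is to give a simple proof of the main theorem of \cite{El}. The only tools are It\^o's formula, used to prove Borell's inequality, and the Hermite expansion.

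\medskip
We need some definitions. Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and let $I=\varphi\circ\Phi^{-1}$. Given $A$ with $s=\gamma(A)\in(0,1)$, set
$$
b(A)=\int_A x\,d\gamma,\qquad z=\Phi^{-1}(s),\qquad \ell(x)=\langle x,v\rangle+z,\qquad H=H(A)=\{\ell\ge0\},
$$
where $v$ is a unit vector with $b(A)=|b(A)|v$ (an arbitrary one if $b(A)=0$). Then $\gamma(H)=s$ and $b(H)=I(s)v$. Eldan's distance from $A$ to $H$ is
$$
\eps(A)=|b(H)|^2-|b(A)|^2=I(s)^2-|b(A)|^2 .
$$

Call $f:(0,1)\to\RR$ \emph{admissible} if it is convex and has a bounded continuous derivative. For such $f$ define the stability and the \emph{deficit} by
$$
\St^f_\rho(A)=\int f(T_\rho\one_A)\,d\gamma,\qquad
\DD^f_\rho(A)=\St^f_\rho(H)-\St^f_\rho(A).
$$
We write $\DD^q_\rho$ when $f(u)=u^q$. Let $f_r(u)$ denote the value of $\St^f_r$ on a half-space of measure $u$. We will use Borell's inequality in the following form.

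\begin{theorem}\label{thm:borell}
Let $f$ be admissible, let $0\le t\le\rho<1$ and let $r=\frac{\rho-t}{1-t}$. Then $f_r$ is admissible, and for every $A$ with $0<\gamma(A)<1$,
$$
\DD^f_\rho(A)\ \ge\ \DD^{f_r}_t(A)\ \ge\ 0 .
$$
\end{theorem}

The next statement is the main theorem of \cite{El}, where the upper bound is given for $q=2$. Here and below, the constants $c,C>0$ depend only on $s$ and $q$. In particular they do not depend on $n$ or $\rho$.

\begin{theorem}[Eldan]\label{thm:main}
Let $q>1$, $0<s<1$ and $0<\rho<1$. If $\gamma(A)=s$ and $\eps=\eps(A)<e^{-1/\rho}$, then
$$
c\,\frac{\eps}{|\log\eps|}\,\sqrt{1-\rho}\ \le\ \St^q_\rho(H(A))-\St^q_\rho(A)\ \le\ \frac{C}{\sqrt{1-\rho}}\,\eps ,
$$
where the left hand side is read as $0$ if $\eps=0$.
\end{theorem}

The proof goes through a sharper estimate. Since $|\ell|$ is the distance to $\partial H$, the quantity
$$
M_\rho(A)=\int_{A\triangle H}\min\bigl(\rho|\ell|,1\bigr)\,d\gamma
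$$
is the measure of the symmetric difference, with points near $\partial H$ discounted.

\begin{theorem}\label{thm:M}
Let $q>1$, $0<s<1$ and $0<\rho<1$. For every $A$ with $\gamma(A)=s$,
$$
c\sqrt{1-\rho}\;M_\rho(A)\ \le\ \DD^q_\rho(A)\ \le\ \frac{C}{\sqrt{1-\rho}}\;M_\rho(A).
$$
\end{theorem}

This has two further consequences. The first is \cite[Conjecture 7]{El}, for every measure and with the conjectured dependence on $\rho$. The second strengthens the total variation bound \cite[Corollary 4]{El}.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{thm:M}, put
$$
\tilde\eps_\rho(A)=\int\Phi\Bigl(\frac{\rho\langle x,v\rangle+z}{\sqrt{1-\rho^2}}\Bigr)(\one_H-\one_A)\,d\gamma,\qquad \delta(A)=\gamma(A\triangle H).
$$
Then $c(1-\rho)\,\tilde\eps_\rho(A)\le\DD^2_\rho(A)\le2\,\tilde\eps_\rho(A)$, and $\DD^q_\rho(A)\ge c\rho\sqrt{1-\rho}\;\delta(A)^2$.
\end{corollary}

Section \ref{sec:borell} proves Theorem \ref{thm:borell} and Section \ref{sec:robust} proves the remaining statements. One change of variables is left to the appendix. Throughout, $Z$ is a standard normal variable, and
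$$
g=\one_H-\one_A,\qquad m=\int_{A\triangle H}|\ell|\,d\gamma,\qquad m_R=\int_{A\triangle H}\min(|\ell|,R)\,d\gamma .
$$
The operator $T_\rho$ is self-adjoint on $L^2(\gamma)$, and it multiplies Hermite polynomials of degree $j$ by $\rho^{j/2}$.

\subsection{Discussion}

The lower bound in \cite{El} is obtained by following the distance $\eps$ along a random evolution of $A$ and showing that it does not drop quickly. This requires its It\^o differential, three estimates on a matrix of second moments (one of which uses Talagrand's transportation inequality), and stopping time arguments for two coupled, time-changed martingales. We use none of these. We keep $A$ fixed, lower the correlation to a small value $t$, and expand around $H$. The linear term is of order $t$. The degree one part of the quadratic term is at most about half of it, and the higher degrees carry a factor $t^2$. The resulting estimate holds for all sets, not only those close to $H$.

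Several ingredients are borrowed. The process $S_t$ of Section \ref{sec:borell}, the identity \eqref{eq:m}, and the idea of bounding the deficit from above by its linearization come from \cite{El}. The proof of Theorem \ref{thm:borell} is a standard comparison argument for diffusions, in the spirit of Hajek \cite{Ha}. The value attained by half-spaces also serves as a test function in \cite{MN}. Splitting a deficit into a first variation over the symmetric difference and a quadratic form is familiar from work on the Riesz rearrangement inequality; see Christ \cite{Ch} and Frank and Lieb \cite{FL}. What we add is Proposition \ref{prop}, and the observation that it suffices.

The proof shows that in Theorem \ref{thm:main} one may drop the assumption $\eps<e^{-1/\rho}$ and replace $|\log\eps|^{-1}$ by $\min(\rho,|\log\eps|^{-1/2})$. An example in \cite[Section 1.1]{El}, in which a little mass is moved from the boundary of a half-line to the opposite tail, shows that the exponent $1/2$ cannot be lowered. We have not tried to optimize the dependence of the constants on $s$ and $q$.

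\section{Proof of Theorem \ref{thm:borell}}\label{sec:borell}

\subsection{The barycenter and the process $S_t$}

We have $\int g\,d\gamma=0$ and $g\ell=|\ell|\one_{A\triangle H}$. Moreover, $\int xg\,d\gamma=(I(s)-|b(A)|)v$. Taking the inner product with $v$ gives
\begin{equation}\label{eq:m}
m=I(s)-|b(A)|,\qquad \int xg\,d\gamma=mv .
\end{equation}
Thus $0\le m\le I(s)$. In particular $\eps(A)\ge0$ for every set, with equality for half-spaces.

Let $W_t$ be a standard Brownian motion in $\RR^n$. For $0\le t<1$ put
$$
A_t=\frac{A-W_t}{\sqrt{1-t}},\qquad S_t=\gamma(A_t)=\PP(W_1\in A\mid W_t)\in(0,1).
$$
Then $\EE f(S_t)=\St^f_t(A)$. The process $S_t$ is a martingale and a smooth function of $(t,W_t)$. Differentiating the Gaussian kernel gives
\begin{equation}\label{eq:dS}
dS_t=(1-t)^{-1/2}\langle b(A_t),dW_t\rangle .
\end{equation}

\subsection{The proof}

By definition,
\begin{equation}\label{eq:fr}
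f_r(\Phi(w))=\EE\, f\Bigl(\Phi\Bigl(\frac{w+\sqrt r\,Z}{\sqrt{1-r}}\Bigr)\Bigr).
\end{equation}
Differentiating in $w$, as detailed in the appendix, we get
\begin{equation}\label{eq:frprime}
f_r'(\Phi(w))=\EE\, f'\bigl(\Phi(\sqrt{1-r}\,w+\sqrt r\,Z)\bigr).
\end{equation}
The right hand side is bounded, continuous and non-decreasing in $w$, so $f_r$ is admissible.

Fix $\rho$. For $0\le t\le\rho$, let $V(t,u)=f_{(\rho-t)/(1-t)}(u)$ and $Q(t,y)=\Phi(y/\sqrt{1-t})$. Formula \eqref{eq:fr} reads
$$
V(t,Q(t,y))=\EE\, f\bigl(Q(\rho,\,y+\sqrt{\rho-t}\,Z)\bigr).
$$
Hence $V$ is bounded and continuous on $[0,\rho]\times(0,1)$ and smooth for $t<\rho$. Also, both $Q$ and $V(t,Q)$ are annihilated by $\partial_t+\frac12\partial_y^2$. Since $\partial_yQ=I(Q)/\sqrt{1-t}$, the chain rule gives
$$
\partial_tV+\frac{I(u)^2}{2(1-t)}\,\partial_u^2V=0 .
$$
By \eqref{eq:dS} and It\^o's formula, the drift of $V(t,S_t)$ is therefore
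$$
\frac{\partial_u^2V(t,S_t)}{2(1-t)}\bigl(|b(A_t)|^2-I(S_t)^2\bigr)=-\frac{\partial_u^2V(t,S_t)}{2(1-t)}\,\eps(A_t)\ \le\ 0 .
$$
It vanishes if $A$ is a half-space. Being bounded and continuous, $V(t,S_t)$ is thus a supermartingale on $[0,\rho]$, and a martingale if $A$ is a half-space. Comparing its expectations at the times $\rho$ and $t$ yields
$$
\St^f_\rho(A)\le\St^{f_r}_t(A),\qquad \St^f_\rho(H)=\St^{f_r}_t(H).
$$
This is the first inequality of the theorem. Every deficit vanishes at correlation $0$, so the case $t=0$ shows that the deficit of any admissible function is non-negative. This gives the second inequality. \qed

\section{The robustness estimate}\label{sec:robust}

We first treat small correlations and a single convex function, which is quadratic near $s$ and affine elsewhere. Let $J=[\Phi(z-1),\Phi(z+1)]$, and let $\psi$ be an admissible function with
$$
\psi'(u)=\int_0^u\one_J(x)\,dx .
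$$

\begin{proposition}\label{prop}
For every $0<s<1$ there is $\eta\in(0,1/2)$ such that, whenever $\gamma(A)=s$ and $0<t\le\eta^2$,
$$
\DD^\psi_t(A)\ \ge\ \frac{I(s)}4\int_{A\triangle H}\min\bigl(t|\ell|,\eta\bigr)\,d\gamma .
$$
\end{proposition}

The proposition is proved in Subsections \ref{sub:lin} and \ref{sub:quad}. We first show how the theorems follow from it. For $f(u)=u^q$, write
$$
k=(f'\circ\Phi)'=q(q-1)\,\Phi^{q-2}\varphi .
$$
This function is positive and continuous. It is also bounded, because $q>1$ and $\varphi(y)/\Phi(y)\sim|y|$ as $y\to-\infty$.

\begin{proof}[\textbf{Proof of the lower bound in Theorem \ref{thm:M}}]
Let $f(u)=u^q$, $t=\eta^2\rho$ and $r=\frac{\rho-t}{1-t}$, so that $r\le\rho$. Let $\kappa>0$ be the minimum of $k$ on $\{|y|\le|z|+2\}$, and put $\lambda=\kappa\sqrt{1-\rho}$. Differentiating \eqref{eq:frprime}, we find for $|w-z|\le1$ that
$$
f_r''(\Phi(w))=\frac{\sqrt{1-r}}{\varphi(w)}\,\EE\,k\bigl(\sqrt{1-r}\,w+\sqrt r\,Z\bigr)\ \ge\ \lambda\,\frac{\PP(|Z|\le1)}{\varphi(w)}\ \ge\ \lambda .
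$$
So $f_r''\ge\lambda\one_J$, and $f_r-\lambda\psi$ is admissible. The deficit is linear in the convex function. Two applications of Theorem \ref{thm:borell}, followed by Proposition \ref{prop}, now give
$$
\DD^q_\rho(A)\ \ge\ \DD^{f_r}_t(A)=\lambda\DD^\psi_t(A)+\DD^{f_r-\lambda\psi}_t(A)\ \ge\ \lambda\DD^\psi_t(A)\ \ge\ \frac{\kappa\eta^2I(s)}4\sqrt{1-\rho}\;M_\rho(A).
$$
The upper bound is proved in Subsection \ref{sub:upper}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
By Theorem \ref{thm:M}, it is enough to compare $M_\rho(A)$ with $\eps$. By \eqref{eq:m} we have $\eps=m(I(s)+|b(A)|)$. Since $|b(A)|\le I(s)<1/2$, it follows that
$$
I(s)\,m\le\eps\le m,\qquad \eps<1/4 .
$$
Hence $M_\rho(A)\le m\le\eps/I(s)$, which gives the upper bound.

For the lower bound we may assume that $\eps>0$. Let $a=\sqrt{2\log(2/\eps)}$ and $R=|z|+a$. Then
$$
m-m_R\le\EE(|Z|-a)_+\le2\varphi(a)\le\eps/2 ,
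$$
so $m_R\ge\eps/2$. As $|\log\eps|>1$, we also have $R\le(|z|+2)|\log\eps|^{1/2}$. Consequently
$$
M_\rho(A)\ \ge\ \min(\rho,1/R)\,m_R\ \ge\ \frac{\eps}{2(|z|+2)}\,\min\bigl(\rho,|\log\eps|^{-1/2}\bigr).
$$
If $\eps<e^{-1/\rho}$, the last minimum is at least $|\log\eps|^{-1}$.
\end{proof}

\subsection{Calculation of the linear term}\label{sub:lin}

For admissible $f$ and $0<t<1$, the linearization of the deficit at $H$ is
$$
L^f_t=\int f'(T_t\one_H)\,T_tg\,d\gamma=\int g\;T_t\bigl[f'(T_t\one_H)\bigr]\,d\gamma .
$$
Since $T_t\one_H(x)=\Phi\bigl((\sqrt t\,\langle x,v\rangle+z)/\sqrt{1-t}\bigr)$ and $\langle x,v\rangle=\ell(x)-z$, we have $T_t[f'(T_t\one_H)]=F\circ\ell$, where
\begin{equation}\label{eq:F}
F(y)=\EE\, f'(\Phi(N_y)),\qquad N_y=\sqrt{1-t}\,z+\frac{ty}{\sqrt{1-t}}+\sqrt t\,Z .
\end{equation}
The function $F$ is non-decreasing. As $\int g\,d\gamma=0$ and $g\ell\ge0$, we obtain
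\begin{equation}\label{eq:L}
L^f_t=\int g\,\bigl(F(\ell)-F(0)\bigr)\,d\gamma=\int_{A\triangle H}|F(\ell)-F(0)|\,d\gamma .
\end{equation}

\begin{lemma}\label{lem:lin}
There is $\eta_0\in(0,1/2)$, depending only on $s$, such that if $0<\eta\le\eta_0$, $0<t\le\eta^2$ and $R=\eta/t$, then
$$
L^\psi_t\ \ge\ \tfrac78\,I(s)\,t\,m_R .
$$
\end{lemma}

\begin{proof}
For $f=\psi$, formula \eqref{eq:F} gives
$$
F'(y)=\frac{t}{\sqrt{1-t}}\;\EE\bigl[\varphi(N_y)\one_{\{|N_y-z|\le1\}}\bigr].
$$
If $|y|\le R$, then $|N_y-z|\le\eta\,(|z|+2+|Z|)$. Hence, as $\eta\to0$, the expectation tends to $\varphi(z)=I(s)$, uniformly in $t\le\eta^2$ and $|y|\le R$. For small $\eta$ we thus have $F'\ge\frac78I(s)t$ on $[-R,R]$. By monotonicity, $|F(y)-F(0)|\ge\frac78I(s)t\min(|y|,R)$ for all $y$, and \eqref{eq:L} concludes the proof.
\end{proof}

\subsection{Bounding the quadratic term}\label{sub:quad}

\begin{lemma}\label{lem:quad}
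For $0<t\le1/2$ and $R\ge1$,
$$
\int(T_tg)^2\,d\gamma\ \le\ t\,m_R\Bigl(I(s)+\frac{1+z^2}{R}+8t\Bigr).
$$
\end{lemma}

\begin{proof}
Rotate so that $v=e_1$, and let $\hat g(\alpha)$ be the coefficients of $g$ in the orthonormal Hermite basis. Then $\hat g(0)=0$, and $\sum_{|\alpha|=1}\hat g(\alpha)^2=m^2$ by \eqref{eq:m}. For $|\alpha|\ge2$ we have $t^{|\alpha|}\le4t^2\,2^{-\alpha_1}$. Therefore
\begin{equation}\label{eq:herm}
\int(T_tg)^2\,d\gamma=\sum_\alpha t^{|\alpha|}\hat g(\alpha)^2\ \le\ t\,m^2+4t^2\sum_\alpha2^{-\alpha_1}\hat g(\alpha)^2 .
\end{equation}
For the first term, note that $\ell^2\le\min(|\ell|,R)\,(|\ell|+\ell^2/R)$. By the Cauchy--Schwarz inequality,
$$
m^2\le m_R\int_{A\triangle H}\Bigl(|\ell|+\frac{\ell^2}R\Bigr)d\gamma\ \le\ m_R\Bigl(I(s)+\frac{1+z^2}R\Bigr).
$$
The last sum in \eqref{eq:herm} equals $\EE[g(X)g(X')]$, where $X$ has law $\gamma$, $Z$ is independent of $X$, and
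$$
X'=\bigl(\tfrac12X_1+\tfrac{\sqrt3}2Z,\;X_2,\dots,X_n\bigr).
$$
Of the two points $X$ and $X'$, we keep the one farther from $\partial H$, and bound $|g|$ by $1$ at the other. The pair is exchangeable, so
$$
\EE[g(X)g(X')]\ \le\ 2\,\EE\bigl[\,|g(X)|\,\one_{\{|\ell(X')|\le|\ell(X)|\}}\bigr].
$$
Given $X$, the variable $\ell(X')$ is normal with variance $3/4$, so its density is less than $1/2$. The event in the indicator thus has conditional probability at most $\min(|\ell(X)|,1)$. Hence $\EE[g(X)g(X')]\le2m_1\le2m_R$. Inserting both bounds into \eqref{eq:herm} proves the lemma.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop}}]
Choose $0<\eta\le\eta_0$ with $(1+z^2)\eta+8\eta^2\le I(s)/4$. Let $0<t\le\eta^2$ and $R=\eta/t\ge1/\eta$. Since $\psi'$ is $1$-Lipschitz, Taylor's formula gives
$$
\psi(T_t\one_A)\le\psi(T_t\one_H)-\psi'(T_t\one_H)\,T_tg+\tfrac12(T_tg)^2 .
$$
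Integrating, and applying Lemmas \ref{lem:lin} and \ref{lem:quad}, we get
$$
\DD^\psi_t(A)\ \ge\ L^\psi_t-\frac12\int(T_tg)^2\,d\gamma\ \ge\ \Bigl(\frac78-\frac58\Bigr)I(s)\,t\,m_R .
$$
Finally, $t\,m_R=\int_{A\triangle H}\min(t|\ell|,\eta)\,d\gamma$.
\end{proof}

\subsection{The upper bound}\label{sub:upper}

Take $f(u)=u^q$ and $t=\rho$ in Subsection \ref{sub:lin}. By convexity, $\DD^q_\rho(A)\le L^f_\rho$. The function $F$ of \eqref{eq:F} takes values in $[0,q]$ and satisfies $0\le F'\le\|k\|_\infty\,\rho/\sqrt{1-\rho}$. So \eqref{eq:L} yields
\begin{equation}\label{eq:upper}
\DD^q_\rho(A)\ \le\ L^f_\rho\ \le\ \frac{\max(q,\|k\|_\infty)}{\sqrt{1-\rho}}\;M_\rho(A).
\end{equation}
This completes the proof of Theorem \ref{thm:M}, and hence of Theorem \ref{thm:main}. \qed

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
For $f(u)=u^2$ we have $T_\rho[f'(T_\rho\one_H)]=2T_{\rho^2}\one_H$, so $L^f_\rho=2\tilde\eps_\rho(A)$. The first claim now follows from \eqref{eq:upper} and the lower bound in Theorem \ref{thm:M}. For the second, write $\delta=\delta(A)$. The slab $\{|\ell|\le\delta/2\}$ has measure at most $\delta/2$, so a part of $A\triangle H$ of measure at least $\delta/2$ lies outside it. Hence $M_\rho(A)\ge\rho\delta^2/4$, and Theorem \ref{thm:M} applies.
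\end{proof}

\section{Appendix}

\begin{proof}[\textbf{Proof of formula \eqref{eq:frprime}}]
Since $f'$ is bounded, we may differentiate \eqref{eq:fr} under the expectation. This gives
$$
f_r'(\Phi(w))\,\varphi(w)=\int_\RR f'(\Phi(y))\,\varphi(y)\varphi(\xi)\,\frac{d\xi}{\sqrt{1-r}},\qquad y=\frac{w+\sqrt r\,\xi}{\sqrt{1-r}} .
$$
Substitute $\zeta=(\xi+\sqrt r\,w)/\sqrt{1-r}$. Then $y=\sqrt{1-r}\,w+\sqrt r\,\zeta$ and $y^2+\xi^2=w^2+\zeta^2$, so that $\varphi(y)\varphi(\xi)=\varphi(w)\varphi(\zeta)$. Dividing by $\varphi(w)$ gives \eqref{eq:frprime}.
\end{proof}

\end{document}
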